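# Stable State Reduction: A Uniqueness Theorem and Its By-Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lindblad master equation can be unraveled into pure-state processes in many ways, and invariance does not single out quantum state diffusion (QSD). We prove that continuity does. In every separable Hilbert space of dimension at least three, QSD is the only unraveling rule whose trajectory statistics depend continuously on the evolution of the density operator. We assume no Markov property, no regularity of paths and no symmetry. For a qubit the statement is false. As by-products, we obtain a selection rule for the noise of collapse models and a consistency criterion for split-step Monte Carlo simulations.

## 1 Introduction and Contents

Theories of permanent reduction describe the individual system by a random pure state whose average obeys a linear master equation. Diósi's 1994 survey [1] presented QSD as the one diffusion fixed by the master equation alone. That claim takes diffusion for granted, and other invariant diffusions were later found [7].

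We prove a uniqueness theorem in which all pure-state processes compete. Its hypothesis is that nearly equal ensemble evolutions have nearly equal trajectory statistics. The Markov property, the absence of jumps and the complex Wiener noise are all conclusions.

Contents:

- 2 Pure States from $\rho$: Unravelings
- 3 Permanent Reduction: Is the Eq. for $\psi(t)$ Unique?
- 4 Permanent Reduction: The Stable Eq. for $\psi(t)$
- 5 Universal Reduction
- 6 By-Products and Conclusion
- Appendices A–C: Proofs

## 2 Pure States from $\rho$: Unravelings

Let $\mathcal H$ be a separable Hilbert space and let $0\le t\le T$. Consider

$$\dot\rho=\mathcal L_t\rho=-i[H_t,\rho]+\mathcal D[L_t]\rho,\qquad \mathcal D[L]\rho=\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).\tag{1}$$

We regard the finite or countable family $L=(L_k)$ as one operator $\mathcal H\to\mathcal H\otimes\ell^2$. The coefficients are weakly measurable in $t$, and $\|H_t\|,\|L_t\|^2\le\Lambda$ for some $\Lambda$. A fixed unbounded self-adjoint Hamiltonian may be added, since it disappears in the interaction picture.

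The family $\Phi=(\Phi_{t,s})$ of propagators of (1) is called an *evolution*. We write $\Phi^n\to\Phi$ if the evolutions admit a common bound $\Lambda$ and

$$\|\Phi^n_{t,s}\rho-\Phi_{t,s}\rho\|_1\to0\qquad\text{for all }s\le t\text{ and all }\rho .\tag{2}$$

Fix an initial pure state $P_0$. An *unraveling* of $\Phi$ is any process of pure states $P_t=|\psi_t\rangle\langle\psi_t|$ starting there such that

$$\mathbb E[P_t\mid\mathcal F_s]=\Phi_{t,s}P_s\qquad(s\le t),\tag{3}$$

where $\mathcal F_s$ is its history up to $s$. Jumps and memory are allowed. Equality and convergence of processes refer to all finite-dimensional distributions, with weak convergence.

QSD is the unraveling

$$d\psi=\Big[-iH+\sum_k\big(\langle L_k\rangle^*L_k-\tfrac12L_k^\dagger L_k-\tfrac12|\langle L_k\rangle|^2\big)\Big]\psi\,dt+\sum_k(L_k-\langle L_k\rangle)\psi\,dw_k^*,\tag{4}$$

with $dw_j\,dw_k^*=\delta_{jk}dt$ and $dw_j\,dw_k=0$.

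Writing $Q=1-P$, we shall also need the *transition rate operator* [3]

$$W_t(P)=Q(\mathcal L_tP)Q=\sum_kQL_{k,t}PL_{k,t}^\dagger Q .\tag{5}$$

## 3 Permanent Reduction: Is the Eq. for $\psi(t)$ Unique?

We recall the closest results in the order of their appearance.

Gisin [2] tied stochastic reduction to a linear equation for $\rho$. Diósi constructed from $W$ an invariant jump process [3] and then an invariant diffusion [4]. Gisin and Percival [5] gave the latter its Itô form (4).

Rigo, Mota-Furtado and O'Mahony [6] and Wiseman and Diósi [7] described the diffusive unravelings. These have $dw_jdw_k=u_{jk}dt$, with a symmetric matrix $\|u\|\le1$ that may depend on the past. Wiseman and Diósi also found nonzero choices of $u$ that are invariant under every redefinition of the $L_k$. Invariance therefore fails to select QSD, even among diffusions.

Bassi, Dürr and Hinrichs [8] recovered this family of diffusions from no-signalling, and Diósi [9] extended it to positive evolutions. Cao, He and Li [10] recently optimized diffusions and jump processes for the variance of a given observable.

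*Robustness.* Unravelings have also been ranked by how well their states persist under a fixed master equation [11,12]. Our criterion is different, because we perturb the master equation itself.

*Averaging.* A rapidly rotating detection phase turns homodyne trajectories into heterodyne ones, that is, into QSD [13]. This concerns one particular detection scheme. We shall use rapid modulation to constrain every unraveling at once.

## 4 Permanent Reduction: The Stable Eq. for $\psi(t)$

Call an unraveling of $\Phi$ *stable* if, for every sequence $\Phi^n\to\Phi$, there exist unravelings of the $\Phi^n$ that converge to it. The approximating unravelings may be chosen freely.

A *polynomial* is a real function of $P$ built by sums and products from finitely many $\operatorname{tr}XP$, with $X$ bounded.

**Theorem 1.** *If $\Phi^n\to\Phi$, the QSD process of $\Phi^n$ converges to that of $\Phi$. In particular, QSD is stable.*

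*Moreover, let two evolutions with bound $\Lambda$ satisfy $\|\Phi'_{t,s}-\Phi_{t,s}\|_{1\to1}\le\eta\le1$ for all $s\le t$. Then their QSD averages of a polynomial $f(P_t)$ differ by at most $C_f\eta^{1/3}$, with no dependence on the dimension.*

**Theorem 2.** *Let $(P_t)$ be a stable unraveling such that $\operatorname{rank}W_t(P_t)\ge2$ almost surely, for almost every $t$. Then $(P_t)$ is QSD.*

The rank condition holds at every state, for example, when $3\le\dim\mathcal H<\infty$ and the Kossakowski matrix is positive definite. It also holds for the collapse models of Section 5.

It can be dropped altogether when we ask for a general prescription. A *rule* assigns an unraveling to each evolution. The rule is *continuous* if $\Phi^n\to\Phi$ implies convergence of the assigned processes.

**Theorem 3.** *If $\dim\mathcal H\ge3$, there is exactly one continuous rule, namely QSD. If $\dim\mathcal H=2$, there is also a continuous rule with jumps.*

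The mechanism is as follows. Take two directions $\chi_1,\chi_2\perp\psi$ with $\langle\chi_1|W|\chi_2\rangle=0$. The dissipator splits into two parts, one unable to excite $\chi_1$ and the other unable to excite $\chi_2$. Alternating them rapidly changes $\Phi$ very little. During the alternation, however, no unraveling can excite both directions at once. A stable unraveling inherits this restriction for every such pair, and only circular complex diffusion obeys all the restrictions.

To measure the departure from such a diffusion, consider a step from $P=|\psi\rangle\langle\psi|$ to a random $P'=|\varphi\rangle\langle\varphi|$ with law $\mu$. Choose the phase so that $c=\langle\psi|\varphi\rangle\ge0$, and put

$$y=Q\varphi,\qquad z=QP'\psi=cy,\qquad D_P(\mu)=\int\|y\|^3d\mu+\Big\|\int zz^{\mathsf T}d\mu\Big\|_1 .\tag{6}$$

The last norm is the supremum of $|\int B(z,z)\,d\mu|$ over complex *bilinear* forms $B$ of norm at most one. We call $D$ the *defect*. Its first term detects jumps and its second detects the matrix $u$.

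Appendix A shows that an unraveling whose defect over a time $h$ is $o(h)$ on average must be QSD. Appendix B shows that stability forces this.

## 5 Universal Reduction

For finitely many particles with masses $m$ and positions $\mathbf x_m$, consider

$$L_{\mathbf k}=g(\mathbf k)\sum_m m\,e^{i\mathbf k\cdot\mathbf x_m}.\tag{7}$$

Here $g\in L^2(\mathbb R^3)$ is real and even, and it is continuous and nonzero on some open set. Expansion in a basis of $L^2(\mathbb R^3)$ brings (7) to the form (1). This class contains the gravitational model with a cutoff [1,15], continuous spontaneous localization [16], and the one-particle GRW master equation [17].

For (7), $W$ has infinite rank at every state (Appendix C). By Theorem 2, the complex-noise process (4) is therefore the only stable unraveling, whatever the Hamiltonian. The customary real-noise equations [15,16] and the GRW jumps are unstable.

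Pairing $\mathbf k$ with $-\mathbf k$ rewrites (7) in terms of commuting self-adjoint operators. One may wish to admit only perturbations of that kind. A strong restriction survives.

**Theorem 4.** *Suppose that at each time the $L_k$ are self-adjoint and commute. Let an unraveling be stable against all sequences of evolutions of this kind. Let $\mu$ be the law of $P_{s+h}$ given $\mathcal F_s$, and let $v_k=(L_{k,s}-\langle L_{k,s}\rangle)\psi_s$. Then, for almost every $s$, wherever $\operatorname{rank}W_s(P_s)\ge2$,*

$$\int\|y\|^3d\mu+\min_{|u|\le1}\Big\|\int zz^{\mathsf T}d\mu-uh\sum_kv_kv_k^{\mathsf T}\Big\|_1=o(h).\tag{8}$$

*Here $o(h)$ means an almost sure bound $hR_{s,h}(P_s)$, with $R_{s,h}$ uniformly bounded and tending to zero at such states.*

GRW jumps make the first term of order $h$, so they remain excluded. The matrix $u_{jk}$ shrinks to a single number times $\delta_{jk}$. Its values $1$, $0$ and $-1$ correspond to real collapse noise, QSD and random unitary noise. Theorem 4 is a necessary condition only; we do not prove a converse.

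## 6 By-Products and Conclusion

*Split-step simulations.* Monte Carlo schemes may apply parts of a master equation in turn. When the split evolutions converge in the sense of (2), Theorem 1 says that their QSD trajectories have the same limit for every splitting.

For any other unraveling that satisfies the rank condition, Appendix B gives a time interval and a splitting into one Lindblad operator and the rest with the opposite property. No choice of unravelings in the substeps, however adaptive, converges to the target process. The density operator still converges, but some nonlinear multi-time average does not.

*Scope.* We have assumed bounded Lindblad operators, and our perturbations depend on time. It is essential that (2) compares propagators, not instantaneous generators. Stability is a principle for selecting trajectories and offers no experimental test between unravelings of the same $\Phi$.

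Within this scope, the uniqueness asserted in [1] holds once invariance is replaced by continuity. It then holds among all pure-state processes obeying (3).

## Appendix A. Quantum State Diffusion

Constants $C$ depend only on $\Lambda$ and $T$, and $C_f$ also on $f$. Pure states form a Polish space in the trace norm.

The propagators contract this norm, and $\|\mathcal L_t\|_{1\to1}\le4\Lambda$. With $h=t-s$,

$$\Phi_{t,s}P=P+\int_s^t\mathcal L_rP\,dr+O(h^2).\tag{9}$$

The square $(P'-P)^2=P'+P-\{P,P'\}$ is affine in $P'$. Every unraveling therefore satisfies the following finite-step form of an identity in [7]:

$$\mathbb E[(P_t-P_s)^2\mid\mathcal F_s]=\int_s^tV[L_r](P_s)\,dr+O(h^2),\tag{10}$$

$$V[L](P)=\mathcal D[L]P-\{P,\mathcal D[L]P\}=W+P\operatorname{tr}W .$$

Since $\|y\|=\|P'-P\|$, its conditional laws obey

$$\int\|y\|^2d\mu\le Ch,\qquad D_{P_s}(\mu)\le Ch .\tag{11}$$

We use the standard linear form of QSD (see, e.g., [14]). Solve

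$$dx=-(iH+\tfrac12L^\dagger L)x\,dt+\sum_kL_kx\,dw_k^*,\qquad x_s=\psi .$$

By Girsanov's theorem, QSD is the Markov process with transition operators

$$K_{s,t}f(P)=\mathbb E\,F(x_t),\qquad F(x)=\|x\|^2f\big(|x\rangle\langle x|/\|x\|^2\big).\tag{12}$$

The process $\|x_t\|^2$ is the stochastic exponential of a martingale whose quadratic variation has rate at most $2\Lambda$. Hence, using also the Burkholder inequality,

$$\mathbb E\|x_t\|^p\le C_p\quad(p\in\mathbb R),\qquad \mathbb E\|x_t-\psi\|^p\le C_ph^{p/2}\quad(p\ge1).\tag{13}$$

**Lemma 1.** *A QSD step of duration $h$ has defect at most $Ch^{3/2}$.*

*Proof.* By (13) and Hölder's inequality,
$$\int\|y\|^3d\mu=\mathbb E\big[\|Qx_t\|^3/\|x_t\|\big]\le Ch^{3/2}.$$
Also, for $\|B\|\le1$,
$$\int B(z,z)\,d\mu=\mathbb E\Big[B(Qx_t,Qx_t)\frac{\langle x_t|\psi\rangle^2}{\|x_t\|^2}\Big]=\mathbb E\,B(Qx_t,Qx_t)+O(h^{3/2}),$$
because the fraction differs from $1$ by at most $C\|x_t-\psi\|$.

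Since $dw_j^*dw_k^*=0$, Itô's formula for $B(Qx,Qx)$ has no second-order term. Its mean is thus bounded by $C\int_s^t\mathbb E[\|x_r\|\|Qx_r\|]\,dr\le Ch^{3/2}$. ∎

**Lemma 2.** *For a polynomial $f$, the function $\tilde f=K_{s,t}f$ is continuous. For every pure state $P$ and all laws $\mu,\nu$ with mean states $\rho_\mu,\rho_\nu$,*
$$\Big|\int\tilde f\,d\mu-\int\tilde f\,d\nu\Big|\le C_f\big(\|\rho_\mu-\rho_\nu\|_1+D_P(\mu)+D_P(\nu)\big).$$

*Proof.* The function $F$ in (12) is smooth for $x\ne0$. Its $j$-th real derivative is bounded by $C_f\|x\|^{2-j}$ for $j\le3$.

Its second-order Taylor remainder at $x$, for any increment $v$, is at most $C_f\|v\|^3/\|x\|$. For $\|v\|\le\|x\|/2$ this is Taylor's theorem. Otherwise every term is at most $C_f\|v\|^2$, which suffices.

Let $U(v)=\mathbb EF(x_t)$ with initial value $x_s=v$. The solution is linear in its initial value, so (13) and Hölder's inequality give
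$$U(\psi+v)=U(\psi)+U_1(v)+U_2(v)+O(\|v\|^3).$$
Here $U_1$ is real-linear, $U_2$ is real-quadratic, and all bounds depend only on $C_f$. This proves continuity.

Now $U$ is homogeneous of degree two and $\varphi=c\psi+y$. For $c\ge\frac12$,
$$\tilde f(P')=c^2U(\psi+y/c)=c^2U(\psi)+U_1(z)+U_2(y)+O(\|y\|^3).$$
The last expression is also valid for $c<\frac12$, since then $\|y\|>\frac12$.

Write $U_2(y)=\langle y|A|y\rangle+\operatorname{Re}B(y,y)$, with $A$ self-adjoint and $B$ complex bilinear. Replacing $B(y,y)$ by $B(z,z)$ costs $O(\|y\|^4)$. The quantities $c^2$, $z$ and $\langle y|A|y\rangle$ are linear in $P'$. Thus
$$\tilde f(P')=\operatorname{tr}XP'+\operatorname{Re}B(z,z)+O(\|y\|^3),\qquad\|X\|,\|B\|\le C_f .$$
Integration against $\mu-\nu$ proves the claim. ∎

Let $(P_r)$ unravel an evolution $\Phi'$ with bound $\Lambda$. Take a partition $s=t_0<\dots<t_J=t$ with steps $h_j$. Let $D_j$ be the defect at $P_{t_j}$ of the law of $P_{t_{j+1}}$ given $\mathcal F_{t_j}$.

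Following Lindeberg's replacement method, telescope the functions $K_{t_j,t}f(P_{t_j})$. At each step, compare the actual conditional law with the QSD step of $\Phi$. Lemmas 1 and 2 give

$$\mathbb E\big|\mathbb E[f(P_t)\mid\mathcal F_s]-K_{s,t}f(P_s)\big|\le C_f\sum_j\mathbb E\Big[\|(\Phi'_{t_{j+1},t_j}-\Phi_{t_{j+1},t_j})P_{t_j}\|_1+D_j+h_j^{3/2}\Big].\tag{14}$$

*Proof of Theorem 1.* If $(P_r)$ is the QSD process of $\Phi'$, then $D_j\le Ch_j^{3/2}$. With $J$ equal steps, (14) is at most $C_f(J\eta+J^{-1/2})$. The choice $J=\lceil\eta^{-2/3}\rceil$ gives the stated rate.

Now let $\Phi^n\to\Phi$, and start the QSD process of $\Phi^n$ at time $s$ from pure states $P^n\to P$. At each later time the mean states $\rho^n$ converge in trace norm. This makes the laws tight. Indeed, choose finite-rank projectors $E_l$ with $\sup_n\operatorname{tr}\rho^n(1-E_l)\le\epsilon4^{-l}$. The compact set
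$$\{P':\operatorname{tr}P'(1-E_l)\le2^{-l}\text{ for all }l\ge1\}$$
then has probability at least $1-\epsilon$.

The convergence (2) is uniform on compact sets. For fixed $J$, the first terms in (14) therefore tend to zero. Letting $n\to\infty$ and then $J\to\infty$ gives $K^n_{s,t}f(P^n)\to K_{s,t}f(P)$.

Polynomials determine probability measures on pure states. By tightness, the transition laws thus converge weakly whenever $P^n\to P$. The Markov property and induction on the number of times give convergence of all finite-dimensional distributions. ∎

## Appendix B. Rapid Switching

Fix an interval $[s,s+h]$ and a unit vector $\alpha\in\ell^2$. Put $\Pi=|\alpha\rangle\langle\alpha|$ and
$$L^+=(1\otimes\Pi)L,\qquad L^-=(1\otimes(1-\Pi))L .$$
Then $\mathcal D[L]=\mathcal D[L^+]+\mathcal D[L^-]$.

Cut the interval into $2n$ slots of length $\delta=h/2n$. Define $\Phi^n$ by using $\sqrt2L_r^+$ and $\sqrt2L^-_r$ in alternate slots, leaving everything else unchanged.

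We first check that $\Phi^n\to\Phi$. The difference of generators is
$$\mathcal L^n_r-\mathcal L_r=\sigma_n(r)\big(\mathcal D[L^+_r]-\mathcal D[L^-_r]\big),$$
where $\sigma_n$ is a square wave on the interval. By the Riemann–Lebesgue lemma,
$$G_n(t)=\int_{t'}^t(\mathcal L^n_r-\mathcal L_r)\Phi_{r,t'}\rho\,dr$$
tends to zero in trace norm, uniformly in $t$. Duhamel's formula and an integration by parts give
$$(\Phi^n_{t,t'}-\Phi_{t,t'})\rho=G_n(t)+\int_{t'}^t\Phi^n_{t,r}\mathcal L^n_rG_n(r)\,dr\to0 .$$

Define the bounded continuous functions
$$\omega_{s,h}(P)=\frac1h\int_s^{s+h}\|(L_r-L_s)\psi\|\,dr,\qquad\varepsilon_{s,h}(P)=\big(\sqrt h+\omega_{s,h}(P)\big)^{1/2}.$$
Lebesgue's differentiation theorem applies to a countable dense set of vectors. Hence, for almost every $s$, we have $\varepsilon_{s,h}(P)\to0$ as $h\to0$, for all $P$.

**Lemma 3.** *Let $(P_t)$ be stable. Write $P=P_s$ and $\varepsilon=\varepsilon_{s,h}(P)$, and let $\mu$ be the law of $P'=P_{s+h}$ given $\mathcal F_s$. Almost surely, for all unit vectors $\alpha,\chi_1,\chi_2,\zeta_1,\zeta_2$,*

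$$\Big|\int\prod_{i=1}^2\langle\chi_i|P'-P|\zeta_i\rangle\,d\mu\Big|\le h\sum_\pm\sqrt{A_1^\pm A_2^\pm}+Ch\varepsilon,\tag{15}$$

*where $A_i^\pm=\langle\chi_i|V[L_s^\pm](P)|\chi_i\rangle$.*

*Proof.* Fix the vectors, and consider first an arbitrary unraveling of $\Phi^n$. Put $X_i(r)=\langle\chi_i|P_r-P_s|\zeta_i\rangle$. Let $\Delta_j$ denote the increment over the slot beginning at $t_j$. Then
$$X_1X_2(s+h)=\sum_j\big[X_1(t_j)\Delta_jX_2+X_2(t_j)\Delta_jX_1+\Delta_jX_1\,\Delta_jX_2\big].$$
We have $|\mathbb E[\Delta_jX_i\mid\mathcal F_{t_j}]|\le C\delta$ and $\mathbb E[|X_i(t_j)|\mid\mathcal F_s]\le C\sqrt h$. The first two terms therefore contribute at most $Ch^{3/2}$ to the conditional mean.

For the third term use $|\Delta_jX_i|^2\le\langle\chi_i|(\Delta_jP)^2|\chi_i\rangle$. The operator $V[L](P)$ is Lipschitz in $P$ and, at fixed $P$, in $L\psi$. In a slot of type $\pm$, equation (10) thus gives
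$$\mathbb E[|\Delta_jX_i|^2\mid\mathcal F_{t_j}]\le2\delta(A_i^\pm+C\beta_j),\qquad\beta_j=\|P_{t_j}-P_s\|+\omega_j+\delta .$$
Here $\omega_j$ is the average of $\|(L_r-L_s)\psi_s\|$ over the slot.

All these quantities are bounded. By the Cauchy–Schwarz inequality,
$$\mathbb E[|\Delta_jX_1\,\Delta_jX_2|\mid\mathcal F_{t_j}]\le2\delta\Big(\sqrt{A_1^\pm A_2^\pm}+C\sqrt{\beta_j}\Big).$$
There are $n$ slots of each type, and $2n\delta=h$. Summation, (11) and Jensen's inequality prove (15) for this unraveling, uniformly in $n$.

For fixed vectors, (15) has the form $|\mathbb E[Y\mid\mathcal F_s]|\le Z$. Here $Y$ is a bounded continuous function of $(P_s,P_{s+h})$, and $Z$ is one of $P_s$. This is equivalent to
$$\mathbb E\big[G\,(\operatorname{Re}(e^{i\theta}Y)-Z)\big]\le0$$
for all real $\theta$ and all bounded continuous $G\ge0$ of finitely many states at times up to $s$. These inequalities survive convergence of finite-dimensional distributions, so they hold for the stable unraveling.

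Finally, take countable dense sets of the vectors. Both sides of (15) are continuous in them, so (15) holds for all vectors outside a single null set. ∎

The last step permits us to choose the vectors as functions of the random state. For $\chi\perp\psi_s$ let $a(\chi)=(\langle\chi|L_{k,s}|\psi_s\rangle)_k\in\ell^2$. If $\chi_1,\chi_2\perp\psi_s$, then
$$A_i^+=\|\Pi a(\chi_i)\|^2,\qquad A_i^-=\|(1-\Pi)a(\chi_i)\|^2 .$$

Suppose also that $\langle\chi_1|W|\chi_2\rangle=0$, where $W=W_s(P_s)$. Then $a(\chi_1)\perp a(\chi_2)$. Taking $\alpha$ along $a(\chi_1)$ gives $A_1^-=A_2^+=0$, so the sum in (15) vanishes. If $a(\chi_1)=0$, any $\alpha$ will do.

Choose first $\zeta_i=\psi_s$ and then $\zeta_i=\chi_i$. For every such pair of unit vectors we obtain

$$\Big|\int\langle\chi_1|z\rangle\langle\chi_2|z\rangle\,d\mu\Big|\le Ch\varepsilon,\qquad\int|\langle\chi_1|y\rangle\langle\chi_2|y\rangle|^2d\mu\le Ch\varepsilon .\tag{16}$$

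*Proof of Theorem 2.* Let $\lambda_1\ge\lambda_2\ge\dots$ be the positive eigenvalues of $W$, with orthonormal eigenvectors $e_i$. Suppose there are at least two. For an integer $N$ with $2\le N\le\operatorname{rank}W$, put
$$\kappa=\lambda_1/\lambda_2,\qquad\tau_N=\sum_{i>N}\lambda_i,\qquad y_i=\langle e_i|y\rangle,\qquad z_i=\langle e_i|z\rangle .$$

For $i\ne j$, (16) applies to the pair $(e_i,e_j)$. It also applies, for $|\theta|=1$, to the pair

$$\chi_{1,2}=\frac{\sqrt{\lambda_j}\,e_i\pm\theta\sqrt{\lambda_i}\,e_j}{\sqrt{\lambda_i+\lambda_j}},\qquad\langle\chi_1|y\rangle\langle\chi_2|y\rangle=\frac{\lambda_jy_i^2-\bar\theta^2\lambda_iy_j^2}{\lambda_i+\lambda_j}.\tag{17}$$

Take $j\in\{1,2\}\setminus\{i\}$, and add the products (17) for $\theta^2=1$ and $\theta^2=-1$. This expresses $y_i^2$ as the sum of two such products times $(\lambda_i+\lambda_j)/2\lambda_j\le\kappa$. The same identity holds for $z$. Consequently, for all $i,j\le N$,

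$$\Big|\int z_iz_j\,d\mu\Big|\le C\kappa h\varepsilon,\qquad\int|y_i|^4d\mu\le C\kappa^2h\varepsilon .\tag{18}$$

Let $y^\circ$ be the part of $y$ orthogonal to $e_1,\dots,e_N$. Its squared norm is linear in $P'$, so (3) and (9) give

$$\int\|y^\circ\|^2d\mu\le h(\tau_N+C\varepsilon).\tag{19}$$

Hence $\int\|y\|^4d\mu\le Ch(N^2\kappa^2\varepsilon+\tau_N)$. With (11) and the Cauchy–Schwarz inequality, this bounds $\int\|y\|^3d\mu$.

In $\int zz^{\mathsf T}d\mu$, the $N\times N$ block is bounded by (18). The rest has trace norm at most $2\big(\int\|y\|^2d\mu\int\|y^\circ\|^2d\mu\big)^{1/2}$. Together with (11), these estimates yield

$$D_{P_s}(\mu)\le Ch\,R_{s,h}(P_s),\qquad R_{s,h}=\min\Big\{1,\ \inf_N\big(N^2\kappa\sqrt{\varepsilon_{s,h}}+\sqrt{\tau_N}\big)\Big\}.\tag{20}$$

We set $R_{s,h}=1$ where the rank is below two.

The function $R_{s,h}(P)$ is jointly measurable in $s$ and $P$. Since $W$ is trace class, $R_{s,h}(P)\to0$ for almost every $s$ and every $P$ with $\operatorname{rank}W_s(P)\ge2$. The law of $P_s$ is weakly continuous in $s$ by (11). The rank hypothesis and dominated convergence therefore give
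$$I_h=\int_0^{T-h}\mathbb E\,R_{s,h}(P_s)\,ds\to0 .$$

Fix $t'<t''$. Partition $[t',t'']$ by a grid of spacing $h$, with a shorter step at each end. Averaging over the offset of the grid shows that, for some offset, the full steps satisfy $\sum_j\mathbb ED_j\le CI_h$. The two end steps contribute at most $Ch$.

Apply (14) with $\Phi'=\Phi$ and let $h\to0$. For every polynomial $f$ we get
$$\mathbb E[f(P_{t''})\mid\mathcal F_{t'}]=K_{t',t''}f(P_{t'}).$$
A countable family of polynomials determines measures. The process is thus Markov, with the transition laws of QSD. ∎

## Appendix C. Rules, Qubits and Collapse Models

*Proof of Theorem 3.* QSD is a continuous rule by Theorem 1. Every value of a continuous rule is stable.

Let $\dim\mathcal H\ge3$, and write $\mathcal H=\mathbb C^d\otimes\mathcal K$ with $3\le d<\infty$. Given any evolution $\Phi$, add the Lindblad operators $\sqrt\eta\,|j\rangle\langle k|\otimes1$, for $1\le j,k\le d$. The resulting evolution $\Phi^\eta$ has
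$$W_t(P)\ge\eta\,Q(1\otimes\operatorname{tr}_{\mathbb C^d}P)Q .$$
The operator in parentheses is positive and has rank at least $d$. Hence $\operatorname{rank}W_t(P)\ge d-1\ge2$ at every state.

By Theorem 2, every continuous rule assigns QSD to $\Phi^\eta$. As $\eta\to0$ we have $\Phi^\eta\to\Phi$. Continuity of the rule and Theorem 1 show that it assigns QSD to $\Phi$ as well.

For a qubit, $Q$ is itself a pure state, and
$$\mathcal L_tP=b_t(P)+\gamma_t(P)(Q-P),$$
$$b_t=Q(\mathcal L_tP)P+P(\mathcal L_tP)Q,\qquad\gamma_t=\operatorname{tr}W_t\ge0 .$$
Let $P$ follow the tangent field $b_t$ and jump to $Q$ at rate $\gamma_t$. This is the orthogonal jump process of [3]. Its mean drift is $\mathcal L_tP$, so it satisfies (3).

If $\Phi^n\to\Phi$, applying (9) on short subintervals gives $\int_s^t\mathcal L^n_r\,dr\to\int_s^t\mathcal L_r\,dr$. Both $b$ and $\gamma$ are linear in $\mathcal L$ and polynomial in $P$. By Gronwall's inequality, the flows and the integrated rates converge uniformly.

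Construct all the processes from the same exponential clocks. Almost surely, no clock equals one of the countably many levels at which the limiting integrated rate is flat. The successive jump times therefore converge. A fixed time is almost surely not a jump time, so the finite-dimensional distributions converge. This rule is continuous and differs from QSD. ∎

*The rank for (7).* Put $M_{\mathbf k}=\sum_mm\,e^{i\mathbf k\cdot\mathbf x_m}$. For $\mathbf k$ in the open set where $g$ is continuous and nonzero, $QM_{\mathbf k}\psi$ lies in the closure of the range of $W$.

A linear relation among finitely many of these vectors, with distinct nonzero $\mathbf k$, would make a combination of $1$ and the $M_{\mathbf k}$ vanish on a set of positive measure. By analyticity it would vanish identically. Setting all $\mathbf x_m$ equal then contradicts the linear independence of distinct exponentials. The rank is therefore infinite.

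Real noise gives $\|\int zz^{\mathsf T}d\mu\|_1=h\operatorname{tr}W+o(h)$, and GRW jumps make $\int\|y\|^3d\mu$ of order $h$. By Lemma 1, neither process is QSD.

*Proof of Theorem 4.* For real $\alpha$, the switched Lindblad operators are again self-adjoint and commuting. Lemma 3 thus holds for all real $\alpha$.

The products $\langle v_j|v_k\rangle$ are real. We may therefore choose the $e_i$ in the closed real span of the $v_k$. On that span $a(\chi)$ is real, and
$$\sum_kv_kv_k^{\mathsf T}=\sum_i\lambda_ie_ie_i^{\mathsf T}.$$
So (16) holds for the pairs $(e_i,e_j)$, and for (17) with $\theta=1$.

Take $j\in\{1,2\}\setminus\{i\}$ in the inequality
$$\lambda_j^2|y_i|^4\le|\lambda_jy_i^2-\lambda_iy_j^2|^2+2\lambda_i\lambda_j|y_iy_j|^2 .$$
It gives $\int|y_i|^4d\mu\le Ch\varepsilon/\lambda_2^2$.

For $S_{ij}=\int z_iz_j\,d\mu$, equation (16) gives
$$|S_{ij}|\le Ch\varepsilon\quad(i\ne j),\qquad|\lambda_1S_{ii}-\lambda_iS_{11}|\le Ch\varepsilon .$$
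Set $u=S_{11}/(h\lambda_1)$. By (9), $|S_{11}|\le\int|y_1|^2d\mu\le h(\lambda_1+C\varepsilon)$. Thus $u$ lies within $C\varepsilon/\lambda_1$ of the unit disc, and we replace it by the nearest point of the disc.

Treat the components beyond $N$ by (19), as before. The left side of (8) is then at most
$$Ch\min\Big\{1,\ \inf_N\big(N^2\lambda_2^{-1}\sqrt\varepsilon+\sqrt{\tau_N}\big)\Big\},$$
which is the required bound. ∎

## References

[1] L. Diósi, *Permanent State Reduction: Motivations, Results, and By-Products*, Int. Symp. on Quantum Communication and Measurement, Nottingham (1994).

[2] N. Gisin, Phys. Rev. Lett. **52**, 1657 (1984).

[3] L. Diósi, Phys. Lett. A **114**, 451 (1986).

[4] L. Diósi, J. Phys. A **21**, 2885 (1988).

[5] N. Gisin and I. C. Percival, J. Phys. A **25**, 5677 (1992).

[6] M. Rigo, F. Mota-Furtado and P. F. O'Mahony, J. Phys. A **30**, 7557 (1997).

[7] H. M. Wiseman and L. Diósi, Chem. Phys. **268**, 91 (2001); quant-ph/0012016.

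[8] A. Bassi, D. Dürr and G. Hinrichs, Phys. Rev. Lett. **111**, 210401 (2013); see also L. Diósi, Phys. Rev. Lett. **112**, 108901 (2014).

[9] L. Diósi, J. Phys. A **50**, 16LT01 (2017).

[10] Y. Cao, M. He and X. Li, arXiv:2509.19887 (2025).

[11] H. M. Wiseman and J. A. Vaccaro, *Maximally Robust Unravelings of Quantum Master Equations*, quant-ph/9709014.

[12] L. Diósi and C. Kiefer, Phys. Rev. Lett. **85**, 3552 (2000).

[13] H. M. Wiseman and G. J. Milburn, Phys. Rev. A **47**, 1652 (1993).

[14] A. Barchielli and A. S. Holevo, Stoch. Proc. Appl. **58**, 293 (1995).

[15] L. Diósi, Phys. Rev. A **40**, 1165 (1989); G. C. Ghirardi, R. Grassi and A. Rimini, Phys. Rev. A **42**, 1057 (1990).

[16] G. C. Ghirardi, P. Pearle and A. Rimini, Phys. Rev. A **42**, 78 (1990).

[17] G. C. Ghirardi, A. Rimini and T. Weber, Phys. Rev. D **34**, 470 (1986).
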